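\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\normalfont(\roman*),itemsep=1pt,topsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\heis}{\mathbb H}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\Leb}{\mathcal L^n}
\newcommand{\J}{\mathcal J}
\newcommand{\Mid}{\mathsf M}
\newcommand{\TCD}{\mathsf{TCD}}
\newcommand{\TMCP}{\mathsf{TMCP}}
\newcommand{\TBM}{\mathsf{TBM}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\End}{End}
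\DeclareMathOperator{\Ent}{Ent}

\title{\large\bfseries FAILURE AND VALIDITY OF SYNTHETIC CURVATURE BOUNDS\\ ON SUB-LORENTZIAN MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no strongly causal sub-Lorentzian manifold satisfies the timelike curvature-dimension condition $\TCD(K,N)$, for any $K\in\R$, any $N\in[1,\infty]$ and any Radon measure whose support has non-empty interior. This was known for the three-dimensional Heisenberg group, under a density assumption on the measure. The timelike measure contraction property $\TMCP(K,N)$, which also fails in that group, behaves differently. It forces a bound on the ratio between the real and the imaginary eigenvalues of the Lie bracket. On Carnot groups of step two this bound is also sufficient, and it determines the optimal $N$ up to a dimensional factor. In particular, the $\TMCP$ fails on every structure of rank two, but holds on every Heisenberg group of dimension at least five.
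\end{abstract}

\noindent\textbf{\textit{MSC (2020)---}} 53C50, 53C17, 49Q22, 53C23

{\small\tableofcontents}

\section{Introduction}

A \emph{sub-Lorentzian manifold} $(M,\Delta,g)$ is a spacetime in which observers can move only along a bracket-generating distribution $\Delta\subsetneq TM$, on which the Lorentzian metric $g$ is defined. The systematic study of these structures goes back to Grochowski \cite{Gro02}. The basic example is the three-dimensional Heisenberg group $\heis$, whose maximizing curves were determined by Sachkov and Sachkova \cite{SS23} and on which optimal transport was developed by Borza, Klingenberg and Wood \cite{BKW25}. One may therefore ask whether such spaces have timelike Ricci curvature bounded below in the synthetic sense of Cavalletti and Mondino \cite{CM24} and Braun \cite{Bra23}. The two relevant notions are the \emph{timelike curvature-dimension condition} $\TCD$ and the weaker \emph{timelike measure contraction property} $\TMCP$.

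In positive signature much is known. Juillet disproved the $\mathsf{CD}$ condition in the Heisenberg groups \cite{Jui09} and then on strictly sub-Riemannian manifolds \cite{Jui21}. Rizzi and Stefani \cite{RS23} covered all rank-varying structures with smooth measures, and Navarro and Pan \cite{NP25} allowed any Radon measure of full support when $N<\infty$. Magnabosco and Rossi \cite{MR26} recently treated sub-Finsler Carnot groups. The $\mathsf{MCP}$ holds on Carnot groups of step two \cite{Jui09,Riz16,BaR20} and can fail in higher step \cite{BoR25}.

For sub-Lorentzian structures, the only result we know is due to Borza, Rigoni and Zoghlami \cite{BRZ25}. They showed that both $\TCD$ and $\TMCP$ fail in $\heis$, for measures which near some point have a density that is continuous and positive at that point. Their proof uses the explicit exponential map of $\heis$. Our first result extends the failure of the $\TCD$ to every structure and removes the density assumption.

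\begin{theorem}\label{thm:TCD}
Let $(M,\Delta,g)$ be a strongly causal sub-Lorentzian manifold, and let $\m$ be a Radon measure whose support has non-empty interior. Then, for all $p\in(0,1)$, $K\in\R$ and $N\in[1,\infty]$, both $\TCD_p(K,N)$ and the timelike Brunn--Minkowski inequality $\TBM_p(K,N)$ fail.
\end{theorem}

Nothing is assumed about the step, equiregularity or abnormal curves. Neither hypothesis can simply be dropped: the conditions are void when the time-separation is identically infinite, and the length measure on a timelike straight line of $\heis$ reproduces the flat one-dimensional model.

It would be natural to expect the failure of the $\TMCP$ to be equally universal. This is false, and the dividing line is algebraic. For a covector $\eta\in\Delta_x^\perp$, that is, one annihilating $\Delta_x$, define a $g$-skew endomorphism $L_\eta$ of $\Delta_x$ by
\begin{equation}\label{eq:Levi}
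g(X,L_\eta Y)=\eta([X,Y])\qquad\text{for all sections $X,Y$ of $\Delta$.}
\end{equation}
Its eigenvalues are real or purely imaginary. We call
\[
\alpha(\eta):=\max|\operatorname{Re}\operatorname{spec}L_\eta|,\qquad
\theta(\eta):=\max|\operatorname{Im}\operatorname{spec}L_\eta|
\]
the \emph{boost rate} and the \emph{rotation rate} of $\eta$. Both are continuous on $\Delta^\perp$.

\begin{theorem}\label{thm:obstruction}
Let $(M,\Delta,g)$ be strongly causal. If a Radon measure $\m$ satisfies the future or the past $\TMCP(K,N)$, with $K\in\R$ and $N\in[1,\infty)$, then
\[
\pi\,\alpha(\eta)\le (N-1)\,\theta(\eta)
\]
for every $\eta\in\Delta^\perp$ based in the interior of $\operatorname{supp}\m$.
\end{theorem}

Boosts make volumes grow exponentially along geodesics, while rotations create conjugate points that cut this growth short. In $\heis$ there are no rotations, which explains the result of \cite{BRZ25}. In step two there is no other obstruction.

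\begin{theorem}\label{thm:steptwo}
Let $G$ be a sub-Lorentzian Carnot group of step two and dimension $n$, and set
\[
\Gamma:=\sup_{\eta\in\Delta^\perp}\frac{\alpha(\eta)}{\theta(\eta)}\in[0,\infty],\qquad\text{where }0/0:=0 .
\]
\begin{enumerate}
\item If some Radon measure whose support has non-empty interior satisfies the future or the past $\TMCP(K,N)$, then $N\ge 1+\pi\Gamma$.
\item If $\Gamma<\infty$, the Haar measure satisfies $\TMCP(0,N)$ for all $N\ge c_n(1+\Gamma)$, where $c_n$ depends only on $n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Consider measures whose support has non-empty interior.
\begin{enumerate}
\item There is a strongly causal sub-Lorentzian manifold of rank $k$ and dimension $n>k$ satisfying some $\TMCP(K,N)$ if and only if $k\ge3$.
\item A Carnot group of corank one fails every $\TMCP(K,N)$ if and only if it is the product of the sub-Lorentzian group $\heis$ and a Euclidean space.
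\item Every left-invariant sub-Lorentzian metric on a Heisenberg group of dimension at least five satisfies some $\TMCP(0,N)$. No single $N$ works for all such metrics on a given group.
\end{enumerate}
\end{corollary}

We do not classify the groups of step at least three that satisfy the $\TMCP$; the sub-Riemannian version of that question is left open in \cite{BoR25}. Nor do we compute the exact optimal exponent in Theorem~\ref{thm:steptwo}. Earlier non-smooth examples of the $\TMCP$ include the generalized cones over $\mathsf{CD}$ spaces of Calisti, Ketterer and S\"amann \cite{CKS25}.

Several ingredients have antecedents. Testing the Brunn--Minkowski inequality on two sets matched by the midpoint map is Juillet's idea \cite{Jui09,Jui21}, and it is also used in \cite{BRZ25}. We combine it with a dyadic subdivision, which avoids the theory of ample geodesics. Local maximality of timelike Hamiltonian geodesics is due to Grochowski \cite{Gro02}, and Lemma~\ref{lem:dense} is a relative of Agrachev's theorem on smooth points of the distance \cite[Chapter 11]{ABB20}. That curvature bounds regularize the measure is a theme of Borell \cite{Bor75}, Cavalletti and Mondino \cite{CM16} and Han \cite{Han20}. The preprint \cite{Rig26}, whose text we could not consult, concerns this theme on sub-Finsler manifolds. Part (ii) of Theorem~\ref{thm:steptwo} is the counterpart of the theorem of Badreddine and Rifford \cite{BaR20}, but its proof is different and rests on a Bernstein inequality for exponential polynomials.

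Section~\ref{sec:geometry} develops the local theory of geodesics. Section~\ref{sec:synthetic} recalls the curvature conditions and shows that they make the measure almost a multiple of Lebesgue measure on some open set. Theorem~\ref{thm:TCD} is proved in Section~\ref{sec:TCD}, and the remaining results in Section~\ref{sec:TMCP}. Two elementary lemmas are deferred to the appendix.

\section{Sub-Lorentzian manifolds}\label{sec:geometry}

\subsection{Causal structure and geodesics}\label{sec:causal}

Throughout, $M$ is a smooth $n$-manifold, $\Delta$ is a smooth bracket-generating distribution of rank $k$ with $2\le k<n$, and $g$ is a smooth time-oriented metric on $\Delta$ of signature $(-,+,\dots,+)$. For a causal vector we write $|v|:=\sqrt{-g(v,v)}$; Euclidean norms are denoted by $\|\cdot\|$.

A locally Lipschitz curve is \emph{causal} if its velocity lies almost everywhere in the closed future cone of $\Delta$, and \emph{timelike} if it lies in the open one. These curves define the relations $\le$ and $\ll$, and $I^+(x):=\{y\mid x\ll y\}$. The length of a causal curve is $\ell(\gamma):=\int|\dot\gamma|$. The \emph{time-separation} $\tau(x,y)$ is the supremum of the lengths of causal curves from $x$ to $y$, or $0$ if there are none. A curve attaining it is a \emph{maximizer}.

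A set is \emph{causally convex} if it contains every causal curve joining two of its points, and $M$ is \emph{strongly causal} if every point has arbitrarily small causally convex open neighbourhoods. Choose such a neighbourhood $U$, relatively compact in a chart where some coordinate satisfies $\|v\|\le C\,dx^0(v)$ on the future cones. Causal curves in $U$ parametrized by $x^0$ are uniformly Lipschitz. Since the cones are convex and $|\cdot|$ is concave on them, the Arzel\`a--Ascoli theorem gives a maximizer between any two causally related points of $U$. Replacing $M$ by $U$ does not change $\tau$ on $U\times U$, and our negative results are local. So \emph{until the end of Section~\ref{sec:obstruction} we assume that $M\subseteq\R^n$ is such a set $U$}.

For $\lambda\in T_x^*M$, define $\lambda^\sharp\in\Delta_x$ by $\lambda|_{\Delta_x}=-g(\lambda^\sharp,\cdot)$, and let $H(\lambda):=\frac12\lambda(\lambda^\sharp)$. We call $\lambda$ \emph{timelike} if $\lambda^\sharp$ is future-directed timelike, and then set $|\lambda|:=|\lambda^\sharp|$. The \emph{geodesic} $\gamma_\lambda$ is the projection to $M$ of the Hamiltonian trajectory $e^{t\vec H}\lambda$. Its velocity is $(e^{t\vec H}\lambda)^\sharp$, its speed is $|\lambda|$, and $\gamma_{c\lambda}(t)=\gamma_\lambda(ct)$. We put $\exp_x(\lambda):=\gamma_\lambda(1)$.

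\subsection{Calibrations and regular pairs}

For a smooth function $u$, let $\nabla u:=(du)^\sharp$ and $\Box u:=\operatorname{div}\nabla u$, the divergence being taken with respect to Lebesgue measure $\Leb$. We call $u$ a \emph{calibration} if $du$ is timelike and $|du|=1$. The integral curves of $\nabla u$ are then geodesics, with Hamiltonian lift $du$. By the reverse Cauchy--Schwarz inequality, every causal curve $\sigma$ from $x$ to $y$ in the domain of $u$ satisfies
\begin{equation}\label{eq:calib}
\ell(\sigma)\le u(y)-u(x),
\end{equation}
with equality only for reparametrized integral curves of $\nabla u$.

\begin{definition}
Let $\mathcal O\subseteq T^*M$ be the interior of the set of timelike covectors $\lambda$ for which $\gamma_\lambda|_{[0,1]}$ is defined and is, up to reparametrization, the only maximizer between its endpoints. A covector $\lambda\in\mathcal O\cap T_x^*M$ is \emph{regular} if $d_\lambda\exp_x$ is invertible. We then call $(x,\exp_x\lambda)$ a \emph{regular pair}.
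\end{definition}

By the inverse function theorem, regular pairs form an open set, near each point of which $\lambda$ can be chosen as a smooth function of $(x,y)$. On this set $\tau$ is smooth and positive. Moreover, $\Mid_t(x,y):=\gamma_\lambda(t)$ is smooth, and it is the only point $z$ with
\begin{equation}\label{eq:intermediate}
x\le z\le y,\qquad \tau(x,z)=t\,\tau(x,y),\qquad\tau(z,y)=(1-t)\,\tau(x,y),
\end{equation}
because any such point lies on a maximizer. Subarcs of unique maximizers are unique maximizers, so
\begin{equation}\label{eq:subarc}
\lambda\in\mathcal O,\quad 0\le s<t\le1\quad\Longrightarrow\quad(t-s)\,e^{s\vec H}\lambda\in\mathcal O .
\end{equation}

\begin{lemma}\label{lem:field}
Let $u_\xi$, for small $\xi\in\R^{n-1}$, be a smooth family of calibrations on an open set $\Omega\ni o$, such that $\xi\mapsto du_\xi(o)$ is an immersion. Let $\gamma:[0,T]\to\Omega$ be the integral curve of $\nabla u_0$ starting at $o$. If all causal curves from a neighbourhood of $o$ to a neighbourhood of $\gamma(T)$ stay in $\Omega$, then $T\,du_0(o)\in\mathcal O$.

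In particular, for every timelike $\lambda$ we have $T\lambda\in\mathcal O$ for all small $T>0$.
\end{lemma}

\begin{proof}
The map $(x,\xi,T')\mapsto T'du_\xi(x)$ is a local diffeomorphism into $T^*M$ at $(o,0,T)$. By \eqref{eq:calib}, each nearby covector generates a unique maximizer.

For the last claim, let $\lambda\in T_o^*M$ have $|\lambda|=1$, and let $\Sigma$ be a hyperplane through $o$ transverse to $\lambda^\sharp$. Solve $H(du)=\frac12$ near $o$ by the method of characteristics, with initial data $\lambda|_\Sigma+\xi$ on $\Sigma$, where $\xi$ ranges over small linear functions. This gives a family as above with $du_0(o)=\lambda$. Take for $\Omega$ a causally convex neighbourhood of $o$ in its domain.
\end{proof}

\begin{lemma}\label{lem:dense}
For every $x$, regular covectors are dense in $\mathcal O\cap T_x^*M$.
\end{lemma}

\begin{proof}
Every non-empty open subset of $\mathcal O\cap T_x^*M$ contains an open set $\mathcal U$ on which $\exp_x$ has constant rank and maps onto an embedded submanifold $S$. The submanifold $\Lambda:=e^{\vec H}(\mathcal U)$ is Lagrangian. Let $\mu\in\Lambda$ lie over $y\in S$, and let $\eta\in T_y^*M$ annihilate $T_yS$. As a vertical vector at $\mu$, $\eta$ is symplectically orthogonal to $T_\mu\Lambda$, so it belongs to $T_\mu\Lambda$. By the constant rank theorem, $\eta$ is tangent to a curve $\mu(s)$ in $\Lambda\cap T_y^*M$.

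The corresponding geodesics are maximizers from $x$ to $y$ with constant speed on $[0,1]$, so they all coincide. Hence their final velocity $\mu(s)^\sharp$ does not depend on $s$, which gives $\eta|_{\Delta_y}=0$. We have shown that $\Delta_y\subseteq T_yS$ for all $y\in S$. Since $\Delta$ is bracket-generating, $\dim S=n$.
\end{proof}

\subsection{Jacobians and a comparison principle}

This subsection does not use maximality and applies to any structure on an open subset of $\R^n$. Let $\gamma$ be a unit-speed geodesic with Hamiltonian lift $(x(t),p(t))$, and set
\[
\J(s,t):=\Big|\det\frac{\partial x(t)}{\partial p(s)}\Big| ,
\]
the derivative being that of the Hamiltonian flow. For $s,t$ in a compact interval,
\begin{equation}\label{eq:Jbasic}
\J(s,t)=\J(t,s),\qquad \J(s,t)\le C|t-s|^{n+1}.
\end{equation}
The identity holds because the inverse of a symplectic matrix with upper right block $B$ has upper right block $-B^{\mathsf T}$. The bound holds because $\partial x(t)/\partial p(s)=(t-s)\big(\partial_p^2H+O(t-s)\big)$ and $\partial_p^2H$ has rank $k<n$.

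If $s<t$ and $\J(s,t)\ne0$, define $\tau_s$ near $\gamma(t)$ by $\tau_s(\exp_{\gamma(s)}\mu):=|\mu|$, for $\mu$ near $(t-s)p(s)$. By the first variation formula, $\tau_s$ is a calibration, and $\tau_s\nabla\tau_s$ generates the flow $\exp_{\gamma(s)}\mu\mapsto\exp_{\gamma(s)}(e^h\mu)$. Liouville's formula gives
\begin{equation}\label{eq:JBox}
\partial_t\log\J(s,t)=\frac1{t-s}+\Box\tau_s(\gamma(t)).
\end{equation}

\begin{lemma}\label{lem:comparison}
\begin{enumerate}
\item Let $h$ be smooth near $\gamma(t)$, with $dh=0$ and $\Hess h\ge0$ at $\gamma(t)$. If $h(\gamma(t'))=0$ for all $t'\le t$ close to $t$, then $\Box h(\gamma(t))\le0$.
\item Let $u$ be a calibration near $\gamma([s,t])$ such that $\gamma$ is an integral curve of $\nabla u$. If $\J(s,t)\neq0$, then
\[
\partial_t\log\J(s,t)\ge\frac1{t-s}+\Box u(\gamma(t)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Complete $\dot\gamma(t)$ to an orthonormal basis of $\Delta_{\gamma(t)}$ by vectors $e_i$. At a critical point, $\Box h=\Hess h(\dot\gamma,\dot\gamma)-\sum_i\Hess h(e_i,e_i)$, and the first term vanishes. This proves (i).

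For (ii), the geodesics defining $\tau_s$ stay in the domain of $u$. By \eqref{eq:calib}, the function $h:=u-u(\gamma(s))-\tau_s$ is non-negative near $\gamma(t)$, and it vanishes along $\gamma$. Apply (i) and \eqref{eq:JBox}.
\end{proof}

\section{Synthetic timelike curvature bounds}\label{sec:synthetic}

\subsection{The \texorpdfstring{$\TCD$ and $\TMCP$}{TCD and TMCP} conditions}

We follow \cite{Bra23}, in the formulation of \cite[Section 3]{BRZ25}. Let $\mathsf c^{(t)}_{K,N}(\vartheta)$ denote the distortion coefficients usually written $\tau^{(t)}_{K,N}(\vartheta)$. They equal $t$ for $K=0$ and are non-decreasing in $K$. For $K<0$ and $N>1$,
\[
\mathsf c^{(t)}_{K,N}(\vartheta)=t^{1/N}\Big(\frac{\sinh(t\vartheta\sqrt{|K|/(N-1)})}{\sinh(\vartheta\sqrt{|K|/(N-1)})}\Big)^{1-1/N}.
\]
Set $\kappa:=\max\{-K,0\}$. Since $\log(\sinh x/x)-x^2/6$ is decreasing on $(0,\infty)$,
\begin{equation}\label{eq:coeff}
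\mathsf c^{(t)}_{K,N}(\vartheta)\ge t\,e^{-\kappa(1-t^2)\vartheta^2/(6N)}\qquad(N>1).
\end{equation}

A \emph{dynamical plan} is a probability measure $\nu$ on continuous curves $\gamma:[0,1]\to M$ such that $\tau(\gamma_s,\gamma_t)=(t-s)\tau(\gamma_0,\gamma_1)\in(0,\infty)$ for $s<t$. We write $\mu_t$ for its marginals and $\rho_t$ for the density of the $\m$-absolutely continuous part of $\mu_t$.

For $N<\infty$, the condition $\TCD_p(K,N)$ requires that every timelike $p$-dualizable pair of compactly supported measures $\rho_0\m,\rho_1\m$ be joined by a dynamical plan, optimal for the cost $\tau^p$, such that for all $t$ and $N'\ge N$
\begin{equation}\label{eq:TCD}
\int\rho_t^{1-1/N'}d\m\ge\int\Big(\mathsf c^{(1-t)}_{K,N'}(\tau)\,\rho_0(\gamma_0)^{-1/N'}+\mathsf c^{(t)}_{K,N'}(\tau)\,\rho_1(\gamma_1)^{-1/N'}\Big)d\nu,
\end{equation}
where $\tau=\tau(\gamma_0,\gamma_1)$. For $N=\infty$ the inequality becomes
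\[
\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\Ent(\mu_1)-\tfrac K2t(1-t)\int\tau^2d\nu .
\]
A pair is dualizable whenever the product of its supports is a compact set of timelike related pairs on which $\tau$ is continuous and positive. This is all we need about dualizability.

The \emph{past} $\TMCP(K,N)$ requires \eqref{eq:TCD}, without the first summand, for $\mu_0=\delta_o$ and every compactly supported $\mu_1=\rho_1\m$ concentrated on $I^+(o)$. The \emph{future} version is its time reversal, and $\TMCP(K,N)$ means both. These definitions make sense whether or not $\tau$ is lower semicontinuous, and our negative results test them only on regular pairs.

Let $A,B$ be compact sets of positive measure such that $A\times B$ consists of regular pairs. Put $Z_t(A,B):=\Mid_t(A\times B)$ and $\Theta:=\max_{A\times B}\tau$. By \eqref{eq:intermediate}, a dynamical plan between the normalized restrictions of $\m$ to $A$ and $B$ has $\mu_t$ concentrated on $Z_t(A,B)$. H\"older's inequality turns \eqref{eq:TCD} into the Brunn--Minkowski inequality $\TBM_p(K,N)$ for these sets. By \eqref{eq:coeff} and the arithmetic-geometric mean inequality, that in turn gives
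\begin{equation}\tag{BM}\label{BM}
\m(Z_t(A,B))\ge e^{-\kappa t(1-t)\Theta^2/2}\,\m(A)^{1-t}\,\m(B)^t .
\end{equation}
For $N=\infty$ the same inequality follows from $\Ent(\mu_t)\ge-\log\m(Z_t(A,B))$. Likewise, if $\{o\}\times B$ consists of regular pairs, the past $\TMCP(K,N)$ gives
\begin{equation}\tag{MC}\label{MC}
\m(Z_t(o,B))\ge t^Ne^{-\kappa(1-t)\Theta^2}\,\m(B).
\end{equation}
When $N=1$, let $N'\downarrow1$ to obtain this. The negative results use only \eqref{BM} and \eqref{MC}, so they also apply to the weak, reduced and entropic variants of the conditions.

\subsection{Regularity of the reference measure}

\begin{proposition}\label{prop:pinch}
Suppose that $\m$ has full support and satisfies \eqref{BM} or \eqref{MC}. For every $\delta\in(0,1)$, every non-empty open set contains a non-empty open set $O$ on which
\[
(1-\delta)S\,\Leb\le\m\le S\,\Leb\qquad\text{for some }S\in(0,\infty).
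\]
\end{proposition}

\begin{proof}
Let $B_r(x)$ denote closed Euclidean balls, and set
\[
F(x):=\liminf_{r\to0}\frac{\m(B_r(x))}{\Leb(B_r(x))}\in[0,\infty].
\]
By the differentiation theorem \cite[Theorem 2.12]{Mat95}, $F<\infty$ holds $\Leb$-almost everywhere, $F>0$ holds $\m$-almost everywhere, and $\m=F\Leb$ on any open set where $F$ is finite. In particular, $\{F>0\}$ is dense.

\emph{Step 1: propagation along a horizontal frame.}
Fix $x$ in the given open set. Apply Lemmas~\ref{lem:field} and~\ref{lem:dense} with the time orientation reversed; by \eqref{eq:Jbasic}, reversal preserves regularity of pairs. We obtain regular pairs $(o_i,x)$, $i=1,\dots,k$, whose geodesics arrive at $x$ with linearly independent velocities. Moving the $o_i$ slightly, we may assume that $F(o_i)>0$. The vector fields $Y_i(y):=-\partial_t\Mid_t(o_i,y)|_{t=1}$ form a frame of $\Delta$ near $x$. For small $s\geq 0$, their flows are $\Phi^i_s(y)=\Mid_{e^{-s}}(o_i,y)$.

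Since $\Mid_1(o,y)=y$, there is a constant $C$ such that, for $y$ near $x$ and $r$ small,
\[
Z_t\big(B_r(o_i),B_r(y)\big)\subseteq B_{(1+C(1-t))r}\big(\Mid_t(o_i,y)\big).
\]
Insert this in \eqref{BM} or \eqref{MC} and let $r\to0$. After enlarging $C$, for $t$ near $1$ the value $F(\Mid_t(o_i,y))$ is at least $e^{-C(1-t)}F(y)^t$ in the first case, and at least $e^{-C(1-t)}F(y)$ in the second. In both cases there is a neighbourhood $U$ of $x$ such that, for $y\in U$ and small $s\ge0$,
\begin{equation}\label{eq:propagate}
F(\Phi^i_s(y))\ge\omega_s(F(y)),\qquad\omega_s(a):=e^{-Cs}\min\{a,a^{1-s}\}.
\end{equation}
The function $\omega_s(a)$ is increasing in $a$ and non-increasing in $s$, and $\omega_s\circ\omega_{s'}\ge\omega_{s+s'}$ for $s+s'<1$.

\emph{Step 2: propagation to open sets.}
Let $x'\in U$ and let $r>0$ be small. The frame $Y_i$ is bracket-generating. So the construction in Krener's theorem \cite[Section 8.1]{AS04} gives indices $i_1,\dots,i_n$ such that
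\[
(s_1,\dots,s_n)\mapsto\Phi^{i_n}_{s_n}\circ\dots\circ\Phi^{i_1}_{s_1}(x')
\]
has invertible differential at some point with $s_j>0$ and $\sum s_j<r$. By the implicit function theorem, there are a neighbourhood $U'$ of $x'$ and a non-empty open set $O'$, at distance $O(r)$ from $x'$, such that each point of $O'$ is reached in this way from each point of $U'$. Iterating \eqref{eq:propagate},
\begin{equation}\label{eq:krener}
\inf_{O'}F\ge\omega_r\big(\sup_{U'}F\big).
\end{equation}

\emph{Step 3: conclusion.}
Take $x'=x$. Since $F$ is finite somewhere in $O'$, \eqref{eq:krener} shows that $S:=\sup_{U_1}F$ is finite for a small open neighbourhood $U_1\subseteq U$ of $x$. Also $S>0$. Choose $x'\in U_1$ with $F(x')>(1-\delta)S$. Apply \eqref{eq:krener} at $x'$, with $r$ so small that $O'\subseteq U_1$ and $\omega_r(F(x'))\ge(1-\delta)S$. Then $(1-\delta)S\le F\le S$ on $O:=O'$.
\end{proof}

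\section{Failure of the timelike curvature-dimension condition}\label{sec:TCD}

\begin{proof}[Proof of Theorem~\ref{thm:TCD}]
Suppose that \eqref{BM} holds. Localizing in the interior of the support, we may assume that $\m$ has full support. Let $O$ be given by Proposition~\ref{prop:pinch} with $\delta=1/4$. By Lemmas~\ref{lem:field} and~\ref{lem:dense}, there is a unit-speed geodesic $\gamma:[0,T]\to O$, generated by a covector $\lambda$ with $T\lambda$ regular, such that $e^{-\kappa T^2/8}\ge3/4$. In particular, $\J(0,T)\ne0$.

Let $0\le s<t\le T$ satisfy $\J(s,t)\neq0$, and put $c:=(s+t)/2$. By \eqref{eq:subarc}, the pair $(\gamma(s),\gamma(t))$ is regular. Let $P$ and $Q$ be the differentials of $\Mid_{1/2}$ at this pair with respect to the first and the second point. The chain rule and \eqref{eq:Jbasic} give
\[
|\det P|=\frac{\J(c,t)}{\J(s,t)},\qquad|\det Q|=\frac{\J(s,c)}{\J(s,t)} .
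\]
For $\eps,r>0$, consider the ellipsoids
\[
A:=\gamma(s)+(P^{\mathsf T}P+\eps I)^{-1/2}B_r(0),\qquad B:=\gamma(t)+(Q^{\mathsf T}Q+\eps I)^{-1/2}B_r(0).
\]
The matrix $P(P^{\mathsf T}P+\eps I)^{-1/2}$ has norm at most one, and similarly for $Q$. Hence $Z_{1/2}(A,B)\subseteq B_{2r+o(r)}(\gamma(c))$ as $r\to0$. By \eqref{BM} and the choice of $O$,
\[
2^n\ge\frac34\cdot\frac34\,\det(P^{\mathsf T}P+\eps I)^{-1/4}\det(Q^{\mathsf T}Q+\eps I)^{-1/4}.
\]
Letting $\eps\to0$, we obtain
\[
\sqrt{\J(s,c)\,\J(c,t)}\ge\frac9{16}\,2^{-n}\J(s,t).
\]
So one of the two halves of $[s,t]$ has Jacobian at least $\frac9{16}2^{-n}\J(s,t)$, and the argument can be repeated on that half. Starting from $[0,T]$, after $j$ steps we reach an interval of length $2^{-j}T$. By \eqref{eq:Jbasic},
\[
\Big(\frac9{16}\Big)^j2^{-jn}\J(0,T)\le C\,(2^{-j}T)^{n+1}.
\]
Since $9/16>1/2$, this is false for large $j$.
\end{proof}

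\section{The timelike measure contraction property}\label{sec:TMCP}

\subsection{The spectral obstruction}\label{sec:obstruction}

We construct an explicit calibration with large d'Alembertian on a blow-up of the structure, and then transplant it to $M$.

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Since $L_\eta$ does not depend on the time orientation, we may assume \eqref{MC}. After localizing, $\m$ has full support. Suppose that $\pi\alpha(\eta)>(N-1)\theta(\eta)$ for some $\eta$, and extend $\eta$ to a local section of $\Delta^\perp$. By continuity, there are $T,\alpha_0>0$ and a non-empty open set on which
\[
\alpha(\eta)>\alpha_0,\qquad T\theta(\eta)<\pi,\qquad\alpha_0T>N-1 .
\]
Choose $t<1$ close to $1$, and then $\delta>0$, such that
\begin{equation}\label{eq:choice}
e^{-\alpha_0T(1-t)}<(1-\delta)\,t^{N-1}.
\end{equation}
Inside this open set take $O$ as in Proposition~\ref{prop:pinch}, and fix $x_0\in O$. From now on $\eta$, $\alpha$ and $\theta$ denote the values at $x_0$.

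\emph{Step 1: blow-up.}
By Lemma~\ref{lem:linalg}, $\Delta_{x_0}$ has linear coordinates $x=(a,b,y)$ in which $a,b\ge0$ on the future cone and
\[
g=-2\,da\,db+\|dy\|^2,\qquad g(\cdot,L_\eta\cdot)=\alpha\,db\wedge da+\sum_j\theta_j\,dy_j^1\wedge dy_j^2,\qquad0<\theta_j\le\theta .
\]
Here the $y_j=(y_j^1,y_j^2)$ are disjoint pairs of $y$-coordinates. After an affine change, $M$ has coordinates $(x,w)\in\R^k\times\R^{n-k}$ centred at $x_0$, with $\Delta_{x_0}=\R^k\times\{0\}$. Extend the vectors $\partial_{x_i}|_0$ to a frame of $\Delta$ with constant Gram matrix,
\[
X_i=\sum_jA_{ij}\partial_{x_j}+\sum_lB_{il}\partial_{w_l},\qquad A(0)=I,\quad B(0)=0.
\]
Replace $M$ by a causally convex neighbourhood of $0$ in $O$ on which $A$ and the first derivatives of $B$ are bounded, and on which $d(a+b)(\sum c_iX_i)\ge\|c\|/2$ for all future causal vectors $\sum c_iX_i$.

Pull back $(\Delta,\eps^{-2}g,\m)$ by $(x,w)\mapsto(\eps x,\eps^2w)$. The resulting structure $M^\eps$ satisfies \eqref{MC} with $\eps^2\kappa$ in place of $\kappa$. Its measure is still within a factor $1-\delta$ of a multiple of $\Leb$. Its frame
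\[
X_i^\eps=\sum_jA_{ij}(\eps x,\eps^2w)\partial_{x_j}+\eps^{-1}\sum_lB_{il}(\eps x,\eps^2w)\partial_{w_l}
\]
extends smoothly to $\eps=0$, where $X_i^0=\partial_{x_i}+\sum_{j,l}x_j\,\partial_{x_j}B_{il}(0)\,\partial_{w_l}$.

View $\eta$ as a linear function of $w$. The one-form $\beta:=\sum_iX_i^0(\eta\cdot w)\,dx_i$ has coefficients linear in $x$, and $d\beta(\partial_{x_i},\partial_{x_j})=\eta([X_i,X_j](0))$. Hence there is a quadratic polynomial $q(x)$ such that
\[
\beta+dq=\alpha b\,da+\sum_j\frac{\theta_j}2\,(y_j^1dy_j^2-y_j^2dy_j^1).
\]

\emph{Step 2: a calibration for $\eps=0$.}
Set $s:=\alpha^{-1}\log b$ and $\sigma_j(s):=\frac{\theta_j}2\tan\frac{\theta_js}2$. On the slab $\Omega:=\{b>0,\ \theta|s|<\pi\}$ define
\[
u_0:=\eta\cdot w+q(x)+\frac s2+\frac12\sum_j\sigma_j(s)\|y_j\|^2 .
\]
With $y_j^\perp:=(-y_j^2,y_j^1)$, the derivatives of $u_0$ along the frame $X^0$ are
\[
p_a=\alpha b,\qquad p_b=\frac{1+\sum_j\sigma_j'\|y_j\|^2}{2\alpha b},\qquad p_{y_j}=\sigma_jy_j+\frac{\theta_j}2y_j^\perp ,
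\]
and they vanish in the remaining $y$-directions. As $\sigma_j'=\sigma_j^2+\theta_j^2/4$, we have $2p_ap_b-\|p_y\|^2=1$. Thus $u_0$ is a calibration, with $\nabla u_0=p_bX^0_a+p_aX^0_b-p_y\cdot X^0_y$. The fields $X_i^0$ are divergence-free, so
\begin{equation}\label{eq:boxmodel}
\Box u_0=\alpha-2\sum_j\sigma_j(s)\ge\alpha\qquad\text{where }s\le0 .
\end{equation}
Along the flow of $\nabla u_0$ we have $\dot s=1$, the equation for $y$ is linear, and $a$ and $w$ are found by integration. This flow therefore identifies $\Omega$ with $\Sigma\times\{\theta|s|<\pi\}$, where $\Sigma:=\{s=-T\}$. Let $o\in\Sigma$ be the point with $a=0$, $y=0$, $w=0$, and let $\gamma_0:[0,T]\to\Omega$ be the integral curve starting at $o$.

\emph{Step 3: transplanting.}
Consider a causal curve of $M^\eps$ from near $o$ to near $\gamma_0(T)$, with velocity $\sum c_iX_i^\eps$. The increment of $a+b$ bounds $\int\|c\|$ uniformly in $\eps$. Moreover $\|\dot x\|\le C\|c\|$ and $\|\dot w\|\le C(\|x\|+\eps\|w\|)\|c\|$, so by Gr\"onwall's lemma the curve stays in a fixed bounded set. There $\dot b\ge-C\eps\|c\|$. Hence $b$ leaves the interval between its initial and final values by at most $O(\eps)$. For small $\eps$, all these curves thus lie in a fixed open set $\Omega'\Subset\Omega$ containing $\gamma_0$.

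The hyperplane $\Sigma$ is non-characteristic. Solve $H^\eps(du)=\frac12$ by characteristics, with data $u_0|_\Sigma+\xi$, where $\xi$ is a small linear function on $\Sigma$. At $(\eps,\xi)=0$ the characteristic map is the diffeomorphism of Step 2. So for small $(\eps,\xi)$ it is an embedding on a fixed compact set, and the image covers $\overline{\Omega'}$. We obtain calibrations $u_{\eps,\xi}$ on $\Omega'$, smooth in all variables, with $u_{0,0}=u_0$.

Fix a small $\eps>0$. By Lemma~\ref{lem:field}, $T\,du_{\eps,0}(o)\in\mathcal O$. By Lemma~\ref{lem:dense}, there is a regular covector $T'du_{\eps,\xi}(o)$ with $(T',\xi)$ as close to $(T,0)$ as we wish. Let $\gamma:[0,T']\to M^\eps$ be its unit-speed geodesic. By \eqref{eq:boxmodel} and continuity, $\Box u_{\eps,\xi}\ge\alpha_0$ along $\gamma$.

\emph{Step 4: contradiction.}
By Lemma~\ref{lem:comparison}(ii), the continuous function $r^{-1}e^{-\alpha_0r}\J(0,r)$ has non-negative derivative wherever it is positive. It is therefore non-decreasing on $(0,T']$. The Jacobian of $\Mid_t(o,\cdot)$ at $\gamma(T')$ is $\J(0,tT')/\J(0,T')$. Applying \eqref{MC} to balls shrinking to $\gamma(T')$, we get
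\[
(1-\delta)\,t^Ne^{-\eps^2\kappa T'^2}\le\frac{\J(0,tT')}{\J(0,T')}\le t\,e^{-\alpha_0(1-t)T'} .
\]
Letting $T'\to T$ and $\eps\to0$ contradicts \eqref{eq:choice}.
\end{proof}

\subsection{Carnot groups of step two}

A sub-Lorentzian Carnot group is a stratified group whose first layer $V$ carries a time-oriented Lorentzian scalar product, extended by left translations. It is strongly causal, because the increment of a linear time function on $V$ bounds the $L^1$ norm of the control of a causal curve. We write $e$ for the identity and $\Leb$ for the Haar measure.

\begin{lemma}\label{lem:criterion}
Suppose that, for almost every $y\in I^+(e)$, a constant-speed timelike maximizer $\gamma^y:[0,1]\to G$ from $e$ to $y$ has been chosen. Suppose that for each $t\in(0,1]$ the map $\mathsf T_t(y):=\gamma^y(t)$ is injective and that, on each piece of a countable Borel partition, it agrees with a smooth map whose Jacobian is at least $t^N$ in absolute value. Then $(G,\Leb)$ satisfies $\TMCP(0,N)$.
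\end{lemma}

\begin{proof}
Push $\mu_1=\rho_1\Leb$ forward by $y\mapsto\gamma^y$. The resulting plan is optimal, since it starts from a Dirac mass. By the area formula, $\mu_t$ is absolutely continuous and $\rho_t\circ\mathsf T_t\le t^{-N}\rho_1$. Thus, for $N'\ge N$,
\[
\int\rho_t^{1-1/N'}d\Leb=\int(\rho_t\circ\mathsf T_t)^{-1/N'}d\mu_1\ge t\int\rho_1^{-1/N'}d\mu_1 .
\]
Left translations give the other base points. The automorphism acting as $-\mathrm{id}$ on $V$ reverses time and gives the future version.
\end{proof}

Now let $G=V\oplus\z$ have step two, with product $(x,z)(x',z')=(x+x',z+z'+\frac12[x,x'])$. Horizontal curves satisfy $\dot z=\frac12[x,\dot x]$, so a path $x(\cdot)$ in $V$ starting at $0$ determines an endpoint $\End(x)\in G$. We identify $\Delta^\perp_e$ with $\z^*$. The component $\eta\in\z^*$ of the covector is constant along a geodesic, and the velocity $v=\dot x$ solves
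\[
\dot v=L_\eta v .
\]
In particular, geodesics are analytic. A horizontal curve is \emph{singular} if $L_\eta\dot x=0$ almost everywhere for some $\eta\neq0$; these curves are the critical points of $\End$. By a theorem of Le Donne, Montgomery, Ottazzi, Pansu and Vittone \cite{LMOPV16}, in step two the endpoints of the singular curves from $e$ lie in a proper algebraic subvariety.

\begin{lemma}\label{lem:max}
Causally related points of $G$ are joined by a maximizer. A maximizer of positive length is either singular or a reparametrized timelike geodesic. Moreover, $\tau$ is continuous, and $\tau(x,y)>0$ if and only if $x\ll y$. Thus $G$ is a Lorentzian pre-length space in the sense of \cite{KS18}.
\end{lemma}

\begin{proof}
Existence of maximizers and upper semicontinuity of $\tau$ follow from the compactness argument of Section~\ref{sec:causal}. Let a maximizer of positive length have velocity $v\neq0$ almost everywhere. Pontryagin's maximum principle \cite[Chapter 12]{AS04} gives $\nu\in\{0,1\}$, $\eta\in\z^*$ and a Lipschitz curve $p$ in $V$, not all zero, such that $\dot p=L_\eta v$ and, for almost every $t$,
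\[
-g(p(t),v')\ge\nu|v'|\quad\text{on the future cone, with equality at }v'=v(t).
\]
If $\nu=1$, this forces $|p|=1$ and $v=|v|p$, so the curve is a geodesic.

If $\nu=0$, then $p$ is causal or zero, and it vanishes on the set of positive measure where $v$ is timelike. There $\dot p=0$ almost everywhere, so $L_\eta v_*=0$ for some timelike $v_*$. Then $g(p,v_*)$ is constant, hence zero, and so $p\equiv0$. It follows that $\eta\neq0$ and $L_\eta v\equiv0$, so the curve is singular.

Such a maximizer is not singular in the subgroup generated by the span of its velocities, and it still maximizes there. Hence it can always be parametrized as a smooth timelike curve $x:[0,T]\to V$. This shows that $\tau>0$ only for timelike related points.

For lower semicontinuity it suffices to reach every point near $\End(x)$ by a path $C^1$-close to $x$. Adding a linear path corrects the $V$-component. There remains a small error $\sum c_j[v_j,w_j]$, where the $[v_j,w_j]$ form a basis of $\z$. Choose test functions $f_j,h_j$, supported in intervals that are disjoint for different $j$, orthogonal to the constants and to the components of $\dot x$, with $\int f_jh_j'=1$. They exist because a non-degenerate bilinear form on an infinite-dimensional space cannot vanish on a subspace of finite codimension. Adding $\sum|c_j|^{1/2}(\operatorname{sgn}(c_j)f_jv_j+h_jw_j)$ removes the error.
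\end{proof}

In the next two statements, $\gamma$ is a unit-speed geodesic with parameter $\eta$, and we abbreviate $L=L_\eta$, $\alpha=\alpha(\eta)$, $\theta=\theta(\eta)$.

\begin{lemma}\label{lem:monotone}
The function $t\mapsto\J(s,t)$ is non-decreasing as long as $t\geq s$ and $\theta(t-s)<\pi$.
\end{lemma}

\begin{proof}
Fix such a $t>s$, and take $s'<s$ with $\theta(t-s')<\pi$. Consider the unit timelike covectors with component $\eta$ that are based on the coset $\{x=x(s')\}$. They form an $(n-1)$-dimensional submanifold, which is isotropic because the Liouville form restricts to $\eta\cdot dz$. Its flow-out under $\vec H$ is Lagrangian. Parametrize it by the time $r$, the initial velocity $v$ in the unit hyperboloid, and the initial value $z$. The projection to $G$ is then
\[
(r,v,z)\mapsto\big(x(s')+A(r)v,\ z+\zeta(r,v)\big),\qquad A(r):=\int_0^re^{r'L}dr',
\]
for some smooth function $\zeta$. For $\theta r<\pi$, the matrix $A(r)$ is invertible and $A(r)^{-1}e^{rL}=\frac L2+\frac L2\coth\frac{rL}2$. As $g(Lv,v)=0$, the Jacobian of the projection is
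\[
\phi(r)=\det A(r)\cdot\big(-g(A(r)^{-1}e^{rL}v,v)\big)=\frac{\det A(r)}r\,\psi(r),\qquad\psi(r):=-g\big(\tfrac{rL}2\coth\tfrac{rL}2\,v,v\big).
\]

Suppose first that $L$ has simple spectrum. Let $v_j$ be the components of $v$ in the spacelike planes of Lemma~\ref{lem:linalg}(iv), allowing also a spacelike line with $\theta_j=0$. Then
\[
\psi(r)=\Big(1+\sum_jg(v_j,v_j)\Big)\frac{r\alpha}2\coth\frac{r\alpha}2-\sum_jg(v_j,v_j)\frac{r\theta_j}2\cot\frac{r\theta_j}2
\]
is non-decreasing and at least $1$. Next, $\det A(r)=\prod_{\mu\in\operatorname{spec}L}\frac2\mu\sinh\frac{r\mu}2$, a factor with $\mu=0$ being read as $r$. All factors are positive and non-decreasing for $\theta r<\pi$. At least one $\mu$ is real, and its factor is still non-decreasing after division by $r$. By density of simple spectra, we conclude for every $L$ that $\phi$ is positive and non-decreasing for $0<r$, $\theta r<\pi$.

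The curve $\gamma$ is injective. So near $\gamma([s,t])$ the flow-out is the graph of $du$ for a calibration $u$ having $\gamma$ as an integral curve. The flow of $\nabla u$ is translation in $r$, so $\Box u=\phi'/\phi\ge0$ along $\gamma$. By Lemma~\ref{lem:comparison}(ii), $\J(s,\cdot)$ has positive derivative wherever it is non-zero.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose that $\Gamma<\infty$, that $\gamma:[0,T]\to G$ is a maximizer, and that $\J(0,T)\neq0$. Then
\[
T\,\partial_T\log\J(0,T)\le c_n(1+\Gamma).
\]
\end{proposition}

\begin{proof}
We may assume that $\gamma(0)=e$.

\emph{Step 1: the second variation.}
Let $\mathcal X$ be the Banach space of Lipschitz paths $[0,T]\to V$ starting at $0$, and let $\bar x\in\mathcal X$ be the projection of $\gamma$. Near $\bar x$ the length $\ell$ is smooth. As $\J(0,T)\ne0$, the geodesics near $\gamma$ give a smooth local section $y\mapsto x_y$ of $\End$. In particular, $\End$ is a submersion at $\bar x$, and $\mathcal X$ is the direct sum of the tangent space to this section and of
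\[
\mathcal K:=\ker d_{\bar x}\End=\Big\{\xi\ \Big|\ \xi(0)=\xi(T)=0,\ \int_0^T[\xi,v]\,dt=0\Big\}.
\]
For $\xi$ vanishing at both ends, $d_{\bar x}\ell(\xi)=\int g(\dot v,\xi)=\eta(\int[\xi,v])$. So $\bar x$ is critical for $\ell$ on its fibre, and the same holds for each $x_y$.

The function $\Psi:=\ell-\tau_0\circ\End$ vanishes on the section, so $d\Psi=0$ at every $x_y$. Hence the tangent space to the section lies in the radical of $\Hess_{\bar x}\Psi$. By maximality, $\Psi\le0$ on the fibre through $\bar x$, so $\Hess_{\bar x}\Psi\le0$ on $\mathcal K$. Therefore
\begin{equation}\label{eq:hess}
\Hess_{\bar x}\Psi\le0\qquad\text{on all of }\mathcal X .
\end{equation}

\emph{Step 2: the rotation is bounded.} We claim that $\theta T\le2\pi n$.
On the fibre through $\bar x$, $\Psi$ differs by a constant from $\ell-\eta\cdot z(T)$. The latter is critical at $\bar x$ among paths with fixed $x(T)$. Computing its Hessian, we find
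\[
I(\xi):=\int_0^T\Big(g(\dot\xi,\dot\xi)+g(\dot\xi,v)^2+g(\xi,L\dot\xi)\Big)dt\ge0\qquad\text{for }\xi\in\mathcal K .
\]
Assume $\theta>0$. By Lemma~\ref{lem:linalg}(iii), there is an invariant spacelike plane on which $L^2=-\theta^2$. Choose in it a unit vector $f$ orthogonal to $v(0)$. For a real function $h$, set $\xi:=e^{tL}(h'f-hLf)$. Then $\dot\xi=(h''+\theta^2h)e^{tL}f$ is orthogonal to $v$, and $g(\xi,L\dot\xi)=-\theta^2h(h''+\theta^2h)$. If $h$ and $h'$ vanish at both ends, it follows that
\[
I(\xi)=\int_0^T\big(h''^2-\theta^2h'^2\big)dt .
\]
Divide $[0,T]$ into $n$ equal intervals. Let $h=1-\cos(2\pi nt/T)$ on one of them and $h=0$ elsewhere. If $\theta T>2\pi n$, this gives $n$ variations with essentially disjoint supports and $I<0$. Their span meets $\mathcal K$ non-trivially, because $\dim\z<n$. This contradiction proves the claim.

\emph{Step 3: moving the base point.}
The function $s\mapsto\J(s,T)^2$ is analytic and non-zero at $s=0$. So we may choose $s$ such that
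\[
\J(s,T)\ne0,\qquad \frac T{3n}<r:=T-s<\frac T{2n}.
\]
By Step 2, $\theta r<\pi$. For $y$ near $\gamma(T)$, follow $\gamma$ up to time $s$ and then the nearby geodesic from $\gamma(s)$ to $y$. This path depends smoothly on $y$ in $\mathcal X$, and $\Psi$ takes on it the value $s+\tau_s(y)-\tau_0(y)$. By \eqref{eq:hess}, Lemma~\ref{lem:comparison}(i) applies to $\tau_0-\tau_s-s$. Thus $\Box\tau_0\le\Box\tau_s$ at $\gamma(T)$, and \eqref{eq:JBox} gives
\begin{equation}\label{eq:shift}
T\,\partial_T\log\J(0,T)\le1+3n\,r\,\partial_T\log\J(s,T).
\end{equation}

\emph{Step 4: Bernstein's inequality.}
By left-invariance, $\J(s,s+r')=|D(r')|$. Here $D(r')$ is the Jacobian determinant, at $(v(s),\eta)$, of the map sending $(v_0,\eta)$ to the point at time $r'$ of the corresponding geodesic from $e$. The variation of the velocity solves $\dot{\delta v}=L\,\delta v+L_{\delta\eta}v$. So the components of $v,x,\delta v,\delta x$ are exponential polynomials with exponents in $\operatorname{spec}L\cup\{0\}$. Those of $\delta z$ have exponents that are sums of two such numbers. All degrees are bounded in terms of $n$. Consequently,
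\[
\prod_{j=1}^d\Big(\frac d{dr'}-\mu_j\Big)D=0,\qquad|\mu_j|\le R:=2n\max\{\alpha,\theta\}\le2n(1+\Gamma)\theta,
\]
where $d$ depends only on $n$. By Lemma~\ref{lem:monotone}, $\max_{[0,r]}|D|=|D(r)|$. Lemma~\ref{lem:bernstein} now yields
\[
r\,\partial_T\log\J(s,T)\le B_d(1+rR)\le B_d\big(1+2\pi n(1+\Gamma)\big).
\]
Together with \eqref{eq:shift}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steptwo}]
Part (i) follows from Theorem~\ref{thm:obstruction} and left-invariance. For (ii), let $N\ge c_n(1+\Gamma)$. Let $E$ be a Borel null set containing the endpoints of the singular curves from $e$ and the critical values of $\exp_e$. It exists by \cite{LMOPV16} and Sard's theorem.

By Lemma~\ref{lem:max}, every maximizer from $e$ to a point $y\in I^+(e)\setminus E$ is a geodesic $\gamma_\lambda$, and $\exp_e$ is a local diffeomorphism at $\lambda$. These covectors form a Borel set, which is covered by countably many open sets on which $\exp_e$ is a diffeomorphism. We can therefore select $\lambda(y)$ so that it agrees with a smooth inverse branch of $\exp_e$ on each piece of a countable Borel partition. Set $\gamma^y:=\gamma_{\lambda(y)}$ and $T:=|\lambda(y)|$.

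The Jacobian of $\mathsf T_t$ at $y$ is $\J(0,tT)/\J(0,T)$, computed along the unit-speed parametrization of $\gamma^y$. By analyticity, $\J(0,\cdot)$ has finitely many zeros in $[0,T]$. Away from them, Proposition~\ref{prop:key} applies to the initial arcs of $\gamma^y$. Hence the continuous function $r^{-N}\J(0,r)$ is non-increasing on $(0,T]$, and the Jacobian of $\mathsf T_t$ is at least $t^N$.

Finally, suppose that $\mathsf T_t(y)=\mathsf T_t(y')$ for some $t\in(0,1)$. Then $\tau(e,y)=\tau(e,y')$, and $\gamma^y|_{[0,t]}$ followed by $\gamma^{y'}|_{[t,1]}$ is a constant-speed maximizer ending at $y'\notin E$. It is therefore analytic, so it coincides with $\gamma^y$, and $y=y'$. We conclude by Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Examples of arbitrary step}

The next groups are lifts, in the spirit of Eisenhart \cite{Eis28}, of the linear-quadratic control problem for a chain of integrators.

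\begin{proposition}\label{prop:example}
Let $3\le k<n$ and $d:=n-k+1$. There is a sub-Lorentzian Carnot group of rank $k$, dimension $n$ and step $d$ that satisfies $\TMCP(0,d^2+k-1)$.
\end{proposition}

\begin{proof}
On $\R^n$ with coordinates $(a,b,y,w)\in\R\times\R\times\R^d\times\R^{k-3}$, let $\Delta$ be spanned by
\[
\partial_a,\qquad\partial_b+\sum_{j=2}^dy_{j-1}\partial_{y_j},\qquad\partial_{y_1},\qquad\partial_{w_1},\dots,\partial_{w_{k-3}} .
\]
Set $g=-2\,da\,db+dy_1^2+\|dw\|^2$, with $a$ and $b$ increasing towards the future. These fields are left-invariant for a Carnot group structure of step $d$, the product of a filiform group and an abelian one. The Haar measure is $\Leb$.

Along a causal curve from $0$ we have $\dot y_1^2+\|\dot w\|^2\le2\dot a\dot b$. So $y_1$ and $w$ are $H^1$ functions of $b$, and $y_j=f^{(d-j)}(b)$ for some $f\in H^d$ whose derivatives of order less than $d$ vanish at $0$. If the curve ends at $(a,b,y,w)$, the Cauchy--Schwarz inequality bounds its length by
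\[
\sqrt{b\,(2a-\mathcal E)},\qquad\mathcal E:=\int_0^b\big((f^{(d)})^2+\|w'\|^2\big).
\]
For given endpoint, $\mathcal E$ is minimized by a linear $w$ and by the Hermite interpolation polynomial $f(r)=\sum_{i=d}^{2d-1}c_ir^i$. Define $\Xi(b,\sigma,c,c')$, for $b,\sigma>0$, as the point $(a,b,y,w)$ with
\[
y_j=f^{(d-j)}(b),\qquad w=bc',\qquad2a=\sigma b+\int_0^b(f^{(d)})^2+b\|c'\|^2 .
\]
Then $\Xi$ is a diffeomorphism onto $I^+(0)$. The curves $t\mapsto\Xi(tb,\sigma,c,c')$ attain the bound above, so they are constant-speed timelike maximizers.

The differential of $\Xi$ is block triangular. Its determinant is a non-zero constant times $b\cdot b^{d^2}\cdot b^{k-3}$, the three factors coming from $\partial a/\partial\sigma$, $\partial y/\partial c$ and $\partial w/\partial c'$. The map $\mathsf T_t$ is conjugate by $\Xi$ to $b\mapsto tb$. It is therefore injective, with Jacobian $t^{d^2+k-1}$, and Lemma~\ref{lem:criterion} applies.
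\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) Let $k=2$. Since $\Delta$ is bracket-generating, every open set carries some $\eta\in\Delta^\perp$ with $L_\eta\neq0$. A non-zero skew endomorphism of a Lorentzian plane has $\alpha>0=\theta$, so Theorem~\ref{thm:obstruction} excludes the $\TMCP$. For $k\ge3$, use Proposition~\ref{prop:example}.

(ii) In corank one the step is two and $\z^*=\R\eta$. Thus $\Gamma=\infty$ if and only if $\alpha(\eta)>0=\theta(\eta)$. By Lemma~\ref{lem:linalg}(ii), this means that $L_\eta$ is non-zero on a timelike plane and vanishes on its orthogonal complement. That is the product in the statement, and Theorem~\ref{thm:steptwo} concludes.

(iii) Here $L_\eta$ is invertible and $k\ge4$. At most two eigenvalues are real, so $\theta(\eta)>0$ and $\Gamma<\infty$. Choose a metric for which $V$ is the sum of a timelike plane and a spacelike complement, orthogonal for both $g$ and the symplectic form. Rescaling $g$ on the timelike plane makes $\Gamma$ arbitrarily large, and Theorem~\ref{thm:steptwo}(i) gives the last claim.
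\end{proof}

\appendix
\section{Appendix}

We record two classical facts, with proofs for completeness.

\begin{lemma}\label{lem:linalg}
Let $L$ be a skew endomorphism of a Lorentzian vector space $(V,g)$.
\begin{enumerate}
\item Its eigenvalues are real or purely imaginary, and the spectrum is symmetric about $0$.
\item If $\alpha>0$ is an eigenvalue, then eigenvectors for $\pm\alpha$ are null and span an invariant timelike plane. Its orthogonal complement is invariant and spacelike.
\item For each eigenvalue $i\theta\neq0$, there is an invariant spacelike plane on which $L^2=-\theta^2$.
\item Skew endomorphisms with simple spectrum are dense. For each of them, $V$ is the orthogonal sum of a timelike plane or line on which $L^2=\alpha^2$, with $\alpha\geq0$, of planes as in \textup{(iii)}, and possibly of a spacelike line in $\ker L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectrum is symmetric because $L$ is conjugate to $-L^{\mathsf T}$. If $Lv=\mu v$ in the complexification, then $\mu\,g(v,v)=0$ and $(\operatorname{Re}\mu)\,g(v,\bar v)=0$.

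If $\operatorname{Re}\mu\ne0$, the real and imaginary parts of $v$ span a totally null subspace. This subspace is a line, so $\mu$ is real. Two independent null vectors span a timelike plane, and (i) and (ii) follow. If $\mu=i\theta\neq0$, the real and imaginary parts of $v$ are independent, orthogonal and of equal norm. They are therefore spacelike, which gives (iii).

The discriminant of the characteristic polynomial does not vanish identically on skew endomorphisms, so simple spectra are dense. Eigenspaces of the self-adjoint map $L^2$ are mutually orthogonal, and (iv) follows from (ii) and (iii).
\end{proof}

\begin{lemma}\label{lem:bernstein}
For each $d\geq1$ there is a constant $B_d$ with the following property. If $\prod_{j=1}^d(\frac d{dr}-\mu_j)f=0$, with $\mu_j\in\mathbb C$ and $|\mu_j|\le R$, then
\[
r\,|f'(r)|\le B_d\,(1+rR)\max_{[0,r]}|f|\qquad\text{for all }r>0 .
\]
\end{lemma}

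\begin{proof}
Consider first the solutions with $R=1$, normalized by $\sum_{j<d}|f^{(j)}(0)|=1$. They form a compact subset of $C^1([0,1])$ that does not contain $0$. Hence $|f'(1)|\le B_d\max_{[0,1]}|f|$ for all of them. In general, put $h:=r/(1+rR)$, so that $h\le r$ and $hR\le1$, and apply this bound to $t\mapsto f(r-h+th)$.
\end{proof}

\end{document}
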